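\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\KL}{d_{\mathsf{KL}}}
\newcommand{\TV}{d_{\mathsf{TV}}}

\title{Detection of Correlated Random Vectors:\\ A Lower Bound via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of testing whether two standard normal vectors
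$\s{X},\s{Y}\in\R^n$ are independent, or have correlation $\rho$ along a hidden,
uniformly random matching of their entries. The main theorem of Elimelech and
Huleihel states that the error probability cannot vanish when $\rho^2$ is bounded
away from one. Earlier proofs compute the second moment of the likelihood ratio,
using either Hermite polynomials and integer partitions, or the cycle index of the
symmetric group. We give a short proof that avoids this computation. The chain rule
for mutual information, the variance of a sample mean, and Jensen's inequality show
that the Kullback--Leibler divergence between the hypotheses is at most
$\rho^2/(1-|\rho|)^2$, for every $n$. The same argument gives their impossibility
results for weak detection and for partially correlated databases in any dimension.
\end{abstract}

\section{Introduction}

Suppose that we are handed two lists, $\s{X}=(X_1,\ldots,X_n)$ and
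$\s{Y}=(Y_1,\ldots,Y_n)$, each made of independent standard normal numbers. Either
the lists are unrelated, or they were drawn as $n$ pairs with correlation $\rho$,
after which one list was shuffled. Can we tell which is the case, with vanishing
error, once the lists are long enough?

This question comes from the \emph{broken sample} problem in statistics
\cite{DFG,BH} and from \emph{database alignment} in information theory
\cite{CMK,DCK}. The detection version of the latter was studied in
\cite{KN,EH23,PH}. In the setting above, the main theorem of Elimelech and Huleihel
\cite[Theorem~1]{EH} says that the answer is negative whenever $\rho^2$ stays away
from one. For fixed $\rho$, this also follows from an earlier theorem of Bai and
Hsing \cite[Theorem~1]{BH}, which Jiao, Wu, and Xu \cite{JWX} extended to
distributions that vary with $n$ and to unequal sample sizes.

All the proofs we know evaluate the second moment of the likelihood ratio, a ratio
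which is itself an average over $n!$ permutations. There are two routes. The one in
\cite{EH} expands the ratio in multivariate Hermite polynomials, computes the
coefficients, turns Parseval's sum into a count of integer partitions, and bounds
this count by the Hardy--Ramanujan formula. The shorter one in \cite{BH,JWX}
diagonalizes the likelihood kernel of one pair, factors the second moment over the
cycles of a random permutation, and extracts a coefficient from P\'olya's generating
function for the cycle index. The recent self-contained treatment in \cite{CGKK}
also uses the cycle index.

Our contribution is a proof with no orthogonal expansion, no eigenvalues, no cycles
or partitions, and no generating function. The likelihood ratio of the two lists is
never written down. We regard the entries of $\s{X}$ as the unlabeled endpoints of
$n$ Brownian paths, and $\s{Y}$ as their rescaled positions at time $\rho^2$. We then
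make two observations. First, watching only a fraction of the paths reveals $O(1)$
information about the set of endpoints, because each watched endpoint is hidden among
the unwatched ones. Second, this information is convex in the time for which each
path is watched. By convexity, we may watch most paths a little longer and the others
not at all, and the first observation applies.

In the second part of the paper, we run the same argument in $\R^d$. It gives the
lower bounds for partially correlated databases in \cite[Theorems~5--6]{EH}, as well
as the sharp Gaussian impossibility thresholds of \cite{JWX}.

The ingredients have precedents, although we prove both observations from scratch.
Trading noise for random erasures is an idea of Samorodnitsky \cite{Sam} and of
Polyanskiy and Wu \cite[Theorem~20]{PW17}. For one path, the inequality we obtain
from convexity is an instance of the Gaussian strong data-processing inequality of
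Erkip and Cover \cite{EC}. Our derivation by exchanging increments is the argument
behind Han's inequality \cite{Han}; see Kamath and Nair \cite{KaN} for the
corresponding inequality for sums of i.i.d.\ variables. The first observation is in
the spirit of Stam's analysis of sampling without replacement \cite{Stam}, and the
$O(1/n)$ information that a shuffled sample carries about one of its members is
studied in \cite{SCW}. To our knowledge, these ideas have not previously been
combined to bound the dependence between two shuffled samples. For related problems,
see \cite{HNW} on permutation mixtures and \cite{GWX} on shuffled regression.

\section{Model Formulation}

\noindent\textbf{Preliminaries and notation.}
We write $[n]=\{1,\ldots,n\}$, and $\mathbb{S}_n$ for the set of its permutations.
Total variation distance, Kullback--Leibler divergence, chi-square divergence, and
mutual information are written $\TV$, $\KL$, $\chi^2$, and $I$. Logarithms are
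natural. Asymptotic notation refers to an arbitrary sequence of parameter values.

\medskip
\noindent\textbf{Probabilistic model.}
Let $\Sigma_\rho\triangleq\left[\begin{smallmatrix}1&\rho\\
\rho&1\end{smallmatrix}\right]$, and let $\sigma\sim\s{Unif}(\mathbb{S}_n)$ be
unobserved. The two hypotheses are
\begin{equation}\label{eq:model}
\begin{aligned}
\calH_0&:\ (X_i,Y_i)_{i\in[n]}\overset{\mathrm{i.i.d.}}{\sim}
 \calN(\mathbf{0},\Sigma_0),\\
\calH_1&:\ (X_i,Y_{\sigma(i)})_{i\in[n]}\overset{\mathrm{i.i.d.}}{\sim}
 \calN(\mathbf{0},\Sigma_\rho)\quad\text{given }\sigma.
\end{aligned}
\end{equation}
The laws of $(\s{X},\s{Y})$ are $\pr_{\calH_0}$ and $\pr_{\calH_1}$, the latter
averaged over $\sigma$. We abbreviate
$\s{D}\triangleq\KL(\pr_{\calH_1}\|\pr_{\calH_0})$.

\medskip
\noindent\textbf{Problem formulation.}
A test $\phi$ maps the data to $\{0,1\}$. Its risk, and the optimal risk, are
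\[
\s{R}(\phi)\triangleq\pr_{\calH_0}[\phi=1]+\pr_{\calH_1}[\phi=0],\qquad
\s{R}^\star\triangleq\inf_\phi\s{R}(\phi)=1-\TV(\pr_{\calH_0},\pr_{\calH_1}).
\]

\begin{definition}
Along a sequence of parameters, strong detection is possible if $\s{R}^\star\to0$,
and weak detection is possible if $\limsup\s{R}^\star<1$.
\end{definition}

\section{Phase Transition in One Dimension}

\noindent\textbf{Lower bounds.}
The next two statements are Theorems~1 and~2 of \cite{EH}. Neither places any
condition on $n$.

\begin{theorem}[Impossibility of strong detection]\label{th:strong}
In problem \eqref{eq:model}, if $\rho^2=1-\Omega(1)$, then $\s{R}^\star=\Omega(1)$.
\end{theorem}

\begin{theorem}[Impossibility of weak detection]\label{th:weak}
In problem \eqref{eq:model}, if $\rho^2=o(1)$, then $\s{R}^\star=1-o(1)$.
\end{theorem}

We obtain both from one inequality, proved in Section~\ref{sec:lower}: for all
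$n\geq1$ and $|\rho|<1$,
\begin{equation}\label{eq:main}
\s{D}\leq\left(\frac{|\rho|}{1-|\rho|}\right)^2.
\end{equation}

\medskip
\noindent\textbf{Upper bounds.}
Both theorems are known to be sharp. For completeness, we verify this in
Section~\ref{sec:upper}.

\begin{prop}[Comparison test]\label{prop:upper}
In problem \eqref{eq:model}, strong detection is possible if $\rho^2=1-o(1)$, and
weak detection is possible if $\rho^2=\Omega(1)$.
\end{prop}

The weak detection claim is from \cite[Theorem~4]{EH}. The strong detection claim
appears in \cite{JWX}. It covers the range $\rho^2=1-o(n^{-4})$, which
\cite[Theorem~3]{EH} reaches with a different test.

\section{Lower Bound via Convexity}\label{sec:lower}

\subsection{Mutual information and Gaussian pairs}

We use the data-processing inequality and three other textbook facts; see
\cite{PWbook,Tsy}. The first is $\KL\leq\chi^2$, which follows from $\log u\leq u-1$.
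The second is the chain rule, in the form
\begin{equation}\label{eq:chain}
I(W;V,U)=I(W;V)+I(W,V;U)\qquad\text{if $U$ and $V$ are independent.}
\end{equation}
The third is the Bretagnolle--Huber inequality $\TV^2\leq1-e^{-\KL}$, which here
reads
\begin{equation}\label{eq:risk}
\s{R}^\star\geq1-\sqrt{1-e^{-\s{D}}}.
\end{equation}

We also need one Gaussian integral. For $|r|<1$, let $L_r(x,y)$ be the density of
$\calN(\mathbf{0},\Sigma_r)$ relative to $\calN(\mathbf{0},\Sigma_0)$. For
independent standard normal $Z,Z'$ and every $y$,
\begin{equation}\label{eq:pair}
\E[L_r(Z,y)]=1,\qquad \E\big[(L_r(Z,Z')-1)^2\big]=\kappa(r^2),\qquad
\kappa(s)\triangleq\frac{s}{1-s}.
\end{equation}
The first identity says that the marginals are standard normal. For the second,
rotate the plane by $\pi/4$. Then $L_r$ becomes the product of the densities of
$\calN(0,v)$ relative to $\calN(0,1)$, for $v=1\pm r$, and each factor has second
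moment $(v(2-v))^{-1/2}=(1-r^2)^{-1/2}$.

\subsection{Proof outline}

Let $B_1,\ldots,B_n$ be independent standard Brownian motions, and write $B_i[0,t]$
for the $i$th path up to time $t$. Let
\[
W\triangleq\{B_1(1),\ldots,B_n(1)\}
\]
be the \emph{unordered} set of endpoints (formally, their sorted list). For
$t_1,\ldots,t_n\in[0,1)$, put
\[
F(t_1,\ldots,t_n)\triangleq I\big(W;\,B_1[0,t_1],\ldots,B_n[0,t_n]\big).
\]
This function is symmetric, and nondecreasing in each coordinate. Let $F_m(s)$ be its
value when $m$ coordinates equal $s$ and the others equal $0$. The proof has three
steps.
\begin{enumerate}
\item \textbf{Watching some of the paths:} For fixed $s$, the value $F_m(s)$ is
bounded as long as $m/n$ stays away from one.
\item \textbf{Convexity:} $F$ is convex in each coordinate separately.
\item \textbf{Randomizing the times:} We have $\s{D}\leq F(\rho^2,\ldots,\rho^2)$,
and Jensen's inequality replaces each $\rho^2$ by a random time in $\{0,|\rho|\}$.
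\end{enumerate}

\subsection{The proof of the lower bound}

\begin{lemma}\label{lem:some}
For $0<s<1$ and $0\leq m\leq n$, we have
$\displaystyle F_m(s)\leq\frac{m}{n-m+1}\,\kappa(s)$.
\end{lemma}

\begin{proof}
Let $U_i\triangleq B_i(s)/\sqrt{s}$, and let
$W_i\triangleq\{B_i(1),\ldots,B_n(1)\}$, again unordered. The Markov property and
\eqref{eq:chain} give
\[
F_m(s)=I(W;U_1,\ldots,U_m)=\sum_{i=1}^m I(W,U_1,\ldots,U_{i-1};U_i)
\leq\sum_{i=1}^m I(W_i;U_i).
\]
The inequality holds because $(W,U_1,\ldots,U_{i-1})$ is a function of $W_i$ and of
the paths $B_1,\ldots,B_{i-1}$, and these paths are independent of $(W_i,U_i)$.

Given $W_i$, the endpoint $B_i(1)$ is uniform over its $N=n-i+1$ elements. Hence the
conditional density of $U_i$, relative to its marginal $\calN(0,1)$, is
$u\mapsto\frac1N\sum_{j=i}^nL_{\sqrt s}(B_j(1),u)$. With $Z\sim\calN(0,1)$
independent of the paths, $\KL\leq\chi^2$ and \eqref{eq:pair} yield
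\[
I(W_i;U_i)\leq
\E\Bigg[\bigg(\frac1N\sum_{j=i}^n\big(L_{\sqrt s}(B_j(1),Z)-1\big)\bigg)^2\Bigg]
=\frac{\kappa(s)}{N},
\]
since the summands are i.i.d.\ and centered given $Z$. Finally, $N\geq n-m+1$ for
$i\leq m$.
\end{proof}

By Lemma~\ref{lem:some} with $m=n$ and monotonicity, $F$ is finite on $[0,1)^n$.

\begin{lemma}\label{lem:convex}
The function $F$ is convex in each coordinate.
\end{lemma}

\begin{proof}
Fix all coordinates but the $i$th, call the resulting function $f$, and let
$0\leq t<t+2h<1$. Let $V$ collect the $n$ path segments observed when $t_i=t$. Let
$\Delta_1$ and $\Delta_2$ be the next two increment processes of $B_i$, that is,
\[
\Delta_1(u)=B_i(t+u)-B_i(t),\qquad \Delta_2(u)=B_i(t+h+u)-B_i(t+h),
\qquad 0\leq u\leq h.
\]
Then $V,\Delta_1,\Delta_2$ are independent. Exchanging $\Delta_1$ with $\Delta_2$
preserves the law of the paths, and changes neither $V$ nor $W$. So, by
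\eqref{eq:chain},
\begin{align*}
f(t+h)-f(t)&=I(W,V;\Delta_1)=I(W,V;\Delta_2)\\
&\leq I(W,V,\Delta_1;\Delta_2)=f(t+2h)-f(t+h).
\end{align*}
Thus $f$ is midpoint convex. For $a<b$, iteration gives
$f((1-\lambda)a+\lambda b)\leq(1-\lambda)f(a)+\lambda f(b)$ for dyadic
$\lambda\in[0,1]$. As $f$ is nondecreasing, approximating $\lambda$ from above
extends this to all $\lambda\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:strong} and~\ref{th:weak}]
We prove \eqref{eq:main}, which is trivial for $\rho=0$. For $0<|\rho|<1$, realize
$\calH_1$ by taking $\sigma$ independent of the paths and setting
\[
X_i=B_{\sigma(i)}(1),\qquad Y_i=B_i(\rho^2)/\rho.
\]
Since $\pr_{\calH_0}$ is the product of the laws of $\s{X}$ and $\s{Y}$, we have
$\s{D}=I(\s{X};\s{Y})$. Given the paths, $\s{X}$ is a uniformly random ordering of
$W$. Data processing therefore gives $\s{D}\leq I(W;\s{Y})\leq F_n(\rho^2)$.

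Fix $s\in(\rho^2,1)$ and let $\eta\triangleq\rho^2/s$. Let $T_1,\ldots,T_n$ be
independent, each equal to $s$ with probability $\eta$ and to $0$ otherwise. Then
$\E[T_i]=\rho^2$, and the number $M$ of nonzero $T_i$ is $\s{Binomial}(n,\eta)$. By
Lemma~\ref{lem:convex}, we may apply Jensen's inequality one coordinate at a time.
Together with Lemma~\ref{lem:some}, this gives
\begin{equation}\label{eq:jensen}
F_n(\rho^2)\leq\E\big[F(T_1,\ldots,T_n)\big]
\leq\kappa(s)\,\E\left[\frac{M}{n-M+1}\right]\leq\kappa(s)\,\frac{\eta}{1-\eta}.
\end{equation}
The last step follows by summing the identity
$\frac{m}{n-m+1}\pr[M=m]=\frac{\eta}{1-\eta}\pr[M=m-1]$ over $m\in[n]$. The choice
$s=|\rho|$ makes $\eta=|\rho|$ and proves \eqref{eq:main}.

Consequently, $\s{D}=O(1)$ if $\rho^2=1-\Omega(1)$, and $\s{D}=o(1)$ if
$\rho^2=o(1)$. Both theorems now follow from \eqref{eq:risk}.
\end{proof}

\section{Partial Correlation in Higher Dimensions}\label{sec:extension}

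We turn to the general model of \cite{EH}, where $\s{X}$ and $\s{Y}$ are $n\times d$
matrices with rows $X_i$ and $Y_i$. Under $\calH_0$, all entries are independent
standard normal variables. Under $\calH_1$, we draw $\sigma$ as before and,
independently, a uniform set $\calK\subseteq[n]$ of size $k\geq1$. Given
$(\sigma,\calK)$, the pairs $(X_i,Y_{\sigma(i)})$ are independent, and
\begin{equation}\label{eq:model2}
(X_i,Y_{\sigma(i)})\sim
\begin{cases}
\calN(\mathbf{0},\Sigma_\rho)^{\otimes d},& i\in\calK,\\
\calN(\mathbf{0},\Sigma_0)^{\otimes d},& i\notin\calK.
\end{cases}
\end{equation}
The quantities $\s{R}^\star$ and $\s{D}$ keep their meaning. The following statement
combines Theorems~5 and~6 of \cite{EH}.

\begin{theorem}[Impossibility of strong and weak detection]\label{th:partial}
In problem \eqref{eq:model2}, assume that $d\rho^2<1$, and let
\[
\Gamma\triangleq\left(\frac kn\right)^2
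\left(\prod_{i=1}^k\frac{1}{1-(d\rho^2)^i}-1\right).
\]
If $\Gamma=O(1)$, then $\s{R}^\star=\Omega(1)$. If $\Gamma=o(1)$, then
$\s{R}^\star=1-o(1)$.
\end{theorem}

\subsection{Lower bounds}

Assume $0<|\rho|<1$, since $\s{D}=0$ when $\rho=0$. Let the Brownian motions take
values in $\R^d$. The density $L_r$ is now a product over $d$ coordinates, so
\eqref{eq:pair} holds with $\kappa$ replaced by
\[
\kappa_d(s)\triangleq(1-s)^{-d}-1.
\]
With this replacement, Lemmas~\ref{lem:some}--\ref{lem:convex} and \eqref{eq:jensen}
hold with the same proofs.

The set $\calJ\triangleq\sigma(\calK)$ is independent of $\sigma$. Realize $\calH_1$
by setting $X_i=B_{\sigma(i)}(1)$ for all $i$ and $Y_j=B_j(\rho^2)/\rho$ for
$j\in\calJ$, and by filling the other rows of $\s{Y}$ with fresh standard normal
variables. As $\calJ$ is independent of $\s{X}$, data processing gives
$\s{D}=I(\s{X};\s{Y})\leq I(\s{X};\s{Y}\mid\calJ)\leq F_k(\rho^2)\leq F_n(\rho^2)$.
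Lemma~\ref{lem:some} and \eqref{eq:jensen} then show that, for every
$s\in(\rho^2,1)$,
\begin{equation}\label{eq:two}
\s{D}\leq\min\left\{\frac{k}{n-k+1}\,\kappa_d(\rho^2),\
\frac{\rho^2}{s-\rho^2}\,\kappa_d(s)\right\}.
\end{equation}
It remains to compare $\s{D}$ with $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{th:partial}]
By \eqref{eq:risk}, it suffices to show that
$\s{D}\leq\max\{\sqrt{8\Gamma},32\Gamma\}$. Write $x=d\rho^2$ and $p=k/n$.
Bernoulli's inequality gives $\kappa_d(s)\leq ds/(1-ds)$ whenever $ds<1$.

If $k=1$, the density of $\pr_{\calH_1}$ relative to $\pr_{\calH_0}$ is
$n^{-2}\sum_{i,j}L_\rho(X_i,Y_j)$. Its terms are pairwise uncorrelated under
$\calH_0$, because $L_\rho-1$ has mean zero in each argument separately. Hence
\[
\s{D}\leq\chi^2(\pr_{\calH_1}\|\pr_{\calH_0})=\frac{\kappa_d(\rho^2)}{n^2}
\leq\frac{x}{n^2(1-x)}=\Gamma.
\]

If $k\geq2$, the first two factors of the product give
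\[
\Gamma\geq p^2\,\frac{1-(1-x)(1-x^2)}{(1-x)^2(1+x)}\geq\frac{p^2x}{2(1-x)^2}.
\]
For $p\leq1/2$, the first bound in \eqref{eq:two} yields
$\s{D}\leq2px/(1-x)\leq\sqrt{8\Gamma}$. For $p>1/2$, the second bound with
$s=\sqrt{x}/d$ yields
\[
\s{D}\leq\frac{x}{(1-\sqrt x)^2}\leq\frac{4x}{(1-x)^2}\leq32\Gamma.\qedhere
\]
\end{proof}

\begin{remark}
Inequality \eqref{eq:two} does not require $d\rho^2<1$. Taking
$s=2\rho^2/(1+\rho^2)$ gives $\s{D}\leq a(a^d-1)$, where $a=(1+\rho^2)/(1-\rho^2)$.
Since $a^d\leq\exp(2d\rho^2/(1-\rho^2))$, strong detection is impossible whenever
$\rho^2=1-\Omega(1)$ and $d\rho^2=O(1)$. For $k=n$, this recovers the sharp Gaussian
impossibility conditions of \cite{JWX}, for both fixed and growing $d$.
\end{remark}

\subsection{Upper bounds}\label{sec:upper}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
As in the comparison test of \cite{EH}, we compare the sums of the two samples. The
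argument works for $k=n$ and any $d$. Let
\[
G\triangleq\frac{1}{\sqrt{2nd}}\sum_{i=1}^n\sum_{j=1}^d
\big(X_{ij}-\s{sign}(\rho)\,Y_{ij}\big),\qquad\theta\triangleq(1-|\rho|)^{1/4},
\]
and let $\phi=1$ exactly when $|G|\leq\theta$. We have $G\sim\calN(0,1)$ under
$\calH_0$, and $G\sim\calN(0,\theta^4)$ under $\calH_1$. Thus, with $Z\sim\calN(0,1)$
and $1/0=\infty$,
\[
\s{R}(\phi)=1-\pr\big[\theta<|Z|\leq1/\theta\big].
\]
This tends to zero if $\rho^2\to1$, and is bounded away from one if
$\rho^2=\Omega(1)$.
\end{proof}

\section{Conclusion and Outlook}

We derived all the impossibility theorems of \cite{EH} from a variance bound and a
convexity property of mutual information. The longer second-moment calculations do
give information beyond those theorems, which suggests two questions.
\begin{enumerate}
\item They determine the chi-square divergence exactly, and for $d=1$ they imply
$\s{D}=O((1-|\rho|)^{-1})$ as $|\rho|\to1$, while \eqref{eq:main} has exponent two.
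Can convexity give the better rate?
\item The results of \cite{BH,JWX} cover non-Gaussian pairs. The proof of
Lemma~\ref{lem:some} needs only a finite chi-square divergence for one pair, but
Lemma~\ref{lem:convex} uses exchangeable independent increments. Which other pairs
admit a similar interpolation?
\end{enumerate}

\end{document}
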